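\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Examples}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\ky}{{\mathcal Y}}
\newcommand{\kz}{{\mathcal Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\spec}{spec}
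\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Reducible deformations and finite schemes]{Maximal reducible deformations
of primitive multiple curves and smoothings of finite schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a primitive multiple curve of multiplicity $n$, with reduced curve
$C$ of genus $g$ and associated line bundle $L$. We study when $Y$ is a flat
limit of nodal curves with $n$ smooth components, a question settled by
Dr\'ezet for $\deg(L)=0$. Our criteria involve the finite scheme $\bH(Y)$ of
deformations of $C$ inside $Y$.

If $h^0(L^*)\leq 1$, or $\deg(L^*)\geq g-1$, or $h^0(L^*)=2$ and $C$ is
general, then $Y$ is such a limit if and only if $\bH(Y)$ has length at least
$n$. If $C$ is general of large genus and $L$ is general with given $h^0(L^*)$
and $h^1(L^*)$, the condition is that $\bH(Y)$ contain a \emph{smoothable}
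subscheme of length $n$. Every finite local scheme is some $\bH(Y)$, and the
problem contains that of the smoothability of finite schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible projective curve of genus $g$ over $\C$. A
\emph{primitive multiple curve} with support $C$ is a Cohen--Macaulay scheme $Y$
with $Y_{red}=C$ which embeds locally in a smooth surface. Locally $Y$ is the
product of $C$ with $\spec(\C[y]/(y^n))$, and $n$ is its \emph{multiplicity}. We
always assume $n\geq 2$, so that $L=\ki_C/\ki_C^2$ is a line bundle on $C$, said
to be \emph{associated} to $Y$. These curves go back to B\u anic\u a and Forster
\cite{BF}. They were classified by Bayer and Eisenbud \cite{BE} for $n=2$, and
by Dr\'ezet \cite{D1} in general.

A \emph{maximal reducible deformation} of $Y$ is a flat projective morphism
$\kc\to S$ to the germ $(S,P)$ of a smooth curve, such that $\kc_P\simeq Y$ and
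that the other fibers are nodal curves with $n$ irreducible components, all of
them smooth. After a finite base change we may, and will, assume that $\kc$ has
$n$ irreducible components. When such a deformation exists we say that $Y$
\emph{breaks up}. The subject of this paper is to decide which $Y$ break up.

\subsection{Motivation and earlier results}

Maximal reducible deformations were introduced by Dr\'ezet in \cite{D2}, with
the aim of obtaining sheaves on $Y$ as limits of sheaves on reduced curves.
Deformations to irreducible smooth curves, constructed for $n=2$ by Gonz\'alez
\cite{Go}, do not suffice for this: $\ko_C$ does not extend to them.

It is shown in \cite{D2} that the components of the general fiber have genus $g$
and meet pairwise in $-\deg(L)$ points. The existence problem is solved there
when they are disjoint: if $\deg(L)=0$, then $Y$ breaks up exactly when $\ki_C$
is generated by one global function (\cite{D2}, 4.7). For $n=2$, Dr\'ezet proved
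in \cite{D3} that $h^0(L^*)\neq 0$ is necessary, and that a section of $L^*$
with simple zeros is sufficient. We know of no published criterion for
$n\geq 3$ and $\deg(L)<0$.

\subsection{The finite scheme of a primitive multiple curve}

Let $\bH(Y)$ be the Hilbert scheme of the subschemes of $Y$ having the Hilbert
polynomial of $C$. Its only point is $[C]$, so it is a finite local scheme. We
denote its length by $\ell(Y)$. Its tangent space is $H^0(L^*)$, and its
equations can be computed from the transition functions of $Y$ (see \ref{eqs}).

\begin{main}\label{A}
If $Y$ breaks up, then $\bH(Y)$ contains a smoothable subscheme of length $n$.
\end{main}

This is an easy consequence of \cite{D2}. Our main results are converses.

\subsection{The length criterion}

Recall that $C$ is a \emph{Petri curve} if the multiplication
$H^0(M)\ot H^0(\omega_C\ot M^*)\to H^0(\omega_C)$ is injective for every line
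bundle $M$. The general curve has this property \cite{Gi}.

\begin{main}\label{B}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $h^0(L^*)\leq 1$;
\item[(ii)] $\deg(L^*)\geq g-1$;
\item[(iii)] $h^0(L^*)=2$ and $C$ is a Petri curve;
\item[(iv)] $n\leq 3$.
\end{enumerate}
Then $Y$ breaks up if and only if $\ell(Y)\geq n$.
\end{main}

On any curve, (i) and (ii) include the general effective line bundle $L^*$ of
each degree. On a Petri curve the theorem solves the problem in all
multiplicities when $\deg(L^*)<\frac{2g}{3}+2$, and for every $L$ when
$g\leq 11$ (corollary \ref{petri}). For $L=\ko_C$ it gives back the criterion of
\cite{D2} (remark \ref{simple}). For $n=2$ it says that $Y$ breaks up if and
only if $h^0(L^*)\neq 0$.

Here is another consequence (corollary \ref{power}). Fix $C$, and $L$ of degree
$1-g$. Then all the curves of multiplicity $n$ associated to $L$ break up if and
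only if $n\leq 2^{h^0(L^*)}$.

\subsection{Smoothings of finite schemes}

From $h^0(L^*)=3$ on, the length is no longer enough.

\begin{main}\label{Cth}
Let $n,r,h\geq 2$ be integers, and let $g$ be large enough with respect to them.
Let $C$ be a general curve of genus $g$, and let $L$ be general among the line
bundles on $C$ with $h^0(L^*)=r$ and $h^1(L^*)=h$. Consider the primitive
multiple curves $Y$ of multiplicity $n$ with support $C$ and associated line
bundle $L$.
\begin{enumerate}
\item Such a curve breaks up if and only if $\bH(Y)$ contains a smoothable
subscheme of length $n$.
\item Let $I\subset(v_1,\ldots,v_r)^2$ be an ideal of $\C[[v_1,\ldots,v_r]]$, of
colength at most $n$, generated by at most $h$ elements. Then there is such a
curve with $\bH(Y)\simeq\spec(\C[[v_1,\ldots,v_r]]/I)$.
\end{enumerate}
\end{main}

Thus \emph{for every finite local scheme $Z$ of length $n\geq 2$ there is a
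primitive multiple curve $Y$ of multiplicity $n$, with $\bH(Y)\simeq Z$, which
breaks up if and only if $Z$ is smoothable}. Although $Y$ is everywhere given by
the single equation $y^n=0$, a criterion valid for all $Y$ would decide the
smoothability of finite schemes of any embedding dimension. This is in the
spirit of Vakil's results \cite{Va}.

\subsection{Method and limits}

We embed $Y$ in a formal surface, and deform the surface until it contains $n$
distinct curves close to $C$. The Hilbert scheme of $C$ in the surface is the
zero scheme of a Kuranishi map $H^0(L^*)\to H^1(L^*)$. The main point is to
determine how this map can vary with the surface. The answer is given by
Gaussian maps, the first of which is the map $\mu_1$ of Arbarello and Cornalba
\cite{AC}. The idea of moving the neighborhood of a curve in order to remove
obstructions is not ours; it is used for instance by Pardon \cite{Pa}.

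We do not obtain a criterion for all pairs $(C,L)$. Some hypothesis on the pair
is needed: in section \ref{special} we show that the converse of theorem \ref{A}
fails on hyperelliptic curves of large genus.

\subsection{Notation}

We put
\[N=L^*,\quad V=H^0(N),\quad W=H^0(\omega_C\ot L)=H^1(N)^*,\quad
r=\dim V,\quad h=\dim W .\]
So $r-h=\deg(N)+1-g$. We write $Q$ for the ring of formal power series on $V$,
and $\gm$ for its maximal ideal. An \emph{Artin algebra} is a finite dimensional
local $\C$-algebra $B$, and $\gm_B$ is its maximal ideal.

\section{Preliminaries}

\subsection{Finite schemes}\label{finite}

A finite scheme $\spec(B)$ of length $n$ is \emph{smoothable} if $B=\kb/t\kb$
for a finite flat $\C[[t]]$-algebra $\kb$ with reduced generic fiber. After
replacing $t$ by a root of $t$, there are then $n$ distinct morphisms of
$\C[[t]]$-algebras $\kb\to\C[[t]]$. We will use the following known facts.
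\begin{enumerate}
\item[--] Finite schemes of embedding dimension at most 2 are smoothable
\cite{Fo}, and so are those of length at most 7 \cite{CEVV}.
\item[--] Some finite subschemes of $\C^3$ are not smoothable \cite{Ia}.
\item[--] Seven general quadratic forms in four variables define a scheme of
length 8 which is not smoothable \cite{IE}.
\end{enumerate}

\subsection{Primitive multiple curves in two charts}

Cover $C$ by two affine open subsets $U_0$, $U_1$ on which $L$ is trivial, and
put
\[A_i=\ko_C(U_i),\qquad \bA=A_0\oplus A_1,\qquad A=\ko_C(U_0\cap U_1).\]
Fix generators $y_i$ of $L$ on $U_i$, and define $u\in A^*$ by $y_1=uy_0$. We
use $y_0$ to write rational sections of the powers of $L$ as rational functions.
The \v Cech complex of $N$ is
\[\delta:\bA\longrightarrow A,\qquad \delta(s_0,s_1)=s_0-u^{-1}s_1 .\]
Its kernel is $V$ and its cokernel is $H^1(N)$. Serre duality is induced by
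\[W\times A\longrightarrow\C,\qquad(\omega,c)\longmapsto\Res(c\,\omega),\]
where $\Res$ is the sum of the residues at the points of $C\setminus U_0$.
Elements of $A$ may have arbitrary poles on $C\setminus U_1$, so their
expansions at the points of $C\setminus U_0$ can be prescribed to any order.
Hence, for a rational differential $\eta$,
\begin{equation}\label{res}
\Res(a\eta)=0\ \text{ for all }a\in A\quad\Longrightarrow\quad\eta=0 .
\end{equation}
We also fix a nonzero derivation $\partial$ of $A$, and let it act on the
coefficients of the elements of $A[[y]]$.

A \emph{patching} is a continuous automorphism $\theta$ of the $\C$-algebra
$A[[y]]$ such that
\[\theta(a)\equiv a\pmod y\quad(a\in A),\qquad\theta(y)\equiv uy\pmod{y^2}.\]
It defines a primitive multiple curve of multiplicity $n$ associated to $L$, with
charts $\spec(A_i[y]/(y^n))$. A function $f$ in the chart 1 is identified with
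$\theta(f)$ in the chart 0. The \emph{trivial} patching is given by
$\theta(a)=a$, $\theta(y)=uy$.

Every $Y$ associated to $L$ is obtained in this way (cf.\ \cite{D1}). Indeed
$A_i$ is smooth, so $\ko_Y(U_i)\to A_i$ has a section, and a lifting of $y_i$
then gives $\ko_Y(U_i)\simeq A_i[y]/(y^n)$. The transition automorphism of
$A[y]/(y^n)$ lifts to $A[[y]]$ because $A$ is smooth.

\subsection{Limits of nodal curves}

The next lemma allows us to work formally, and to ignore the way in which the
components meet.

\begin{lemma}\label{nodal}
Let $\ky$ be a formal flat deformation of $Y$ over $\C[[t]]$ which contains, as
closed subschemes, $n$ distinct formal flat deformations $\kd_1,\ldots,\kd_n$ of
$C$. Then $Y$ breaks up.
\end{lemma}

\begin{proof}
Embed $Y$ in a projective space so that $H^1(\ko_Y(1))=0$. Since $H^2(\ko_Y)=0$
the embedding extends to $\ky$. So $\ky$ and the $\kd_i$ define
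$\C[[t]]$-points of Hilbert schemes, and we can view them as projective schemes
over $\C[[t]]$.

The generic fiber of $\ky$ is a Cohen--Macaulay curve of embedding dimension at
most 2, because these conditions are open. It has degree $n\deg(C)$ and contains
$n$ distinct smooth geometrically irreducible curves of degree $\deg(C)$. Hence
it is their reduced union.

In the open subset of the Hilbert scheme where $H^1(\ko(1))=0$, let $\Sigma'$ be
the locus of reduced curves with planar singularities which are unions of $n$
smooth irreducible curves. Let $\Sigma\subset\Sigma'$ be the locus of the nodal
ones. Both are constructible, and we have shown that $[Y]\in\overline{\Sigma'}$.
It suffices to prove that $\Sigma'\subset\overline\Sigma$. There is then a
morphism from the germ $(S,P)$ of a smooth curve to the Hilbert scheme which
sends $P$ to $[Y]$ and the other points to $\Sigma$.

So let $Y'$ be a closed point of $\Sigma'$. For the Euclidean topology, a
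neighborhood of a singular point of $Y'$ is a union of smooth discs
$\Delta_i=\{f_i=0\}$ in a ball of $\C^2$, meeting only at the origin. Translate
each $\Delta_i$ by a small vector $a_i$. The translates meet only near the
origin, so we can attach them to the rest of $Y'$ along their outer annuli, by
means of the translations. Do this at every singular point. We get a proper
analytic family, with the $a_i$ as parameters. It is flat, being locally either
a product or the hypersurface $\prod_if_i(z-a_i)=0$.

Every fiber is a union of copies of the $n$ components of $Y'$. By Sard's
theorem, for a dense set of parameters these are pairwise transverse and have no
triple point. The projective embedding of $Y'$ extends to the nearby fibers,
since $H^2(\ko_{Y'})=H^1(\ko_{Y'}(1))=0$. Hence $[Y']\in\overline\Sigma$.
\end{proof}

\section{The finite scheme of a primitive multiple curve}

\subsection{The star of a maximal reducible deformation}

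A one dimensional closed subscheme of $Y$ contains $C$, so it is equal to $C$ if
it has the same Hilbert polynomial. This is why $\bH(Y)$ has only one point.

\begin{proof}[Proof of theorem \ref{A}]
Let $\kc\to S$ be a maximal reducible deformation of $Y$. By \cite{D2}, 3.2.3
and 3.2.5, each of the $n$ irreducible components of $\kc$ is flat over $S$,
with special fiber $C$. The components therefore define $n$ distinct sections of
the relative Hilbert scheme of $\kc$ over $S$, all passing through $[C]$. Let
$\kz$ be the reduced union of their images. It is finite and flat of degree $n$
over $S$, with reduced general fiber. So $\kz_P$ is a smoothable subscheme of
length $n$ of $\bH(Y)$.
\end{proof}

In the language of \cite{D2}, section 5, the curve $\kz$ is an $n$-star, and it
is oblate exactly when $\kz_P\simeq\spec(\C[t]/(t^n))$. This is automatic if
$r=1$. The new phenomena for $r\geq 2$ come from stars which are not oblate.

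\subsection{Equations}\label{eqs}

From now on $Y$ is defined by a patching $\theta$. Let $R$ be an Artin algebra.
A \emph{deformation of $\theta$ over $R$} is a continuous automorphism $\Theta$
of the $R$-algebra $(A\ot R)[[y]]$ which reduces to $\theta$ modulo $\gm_R$. For
an Artin algebra $B$ over $R$ and $\varphi=(\varphi_0,\varphi_1)\in\bA\ot\gm_B$,
let
\[\Phi_\Theta(\varphi)\ =\ u^{-1}\,\Theta(y-\varphi_1)\big|_{y=\varphi_0}\ \in\
A\ot\gm_B .\]
If $\Phi_\Theta(\varphi)=0$, then
\begin{equation}\label{unit}
\Theta(y-\varphi_1)=U\cdot(y-\varphi_0),\qquad\text{with}\quad
U\equiv u\pmod{(y,\gm_B)} .
\end{equation}
In particular $U$ is invertible, and the two graphs $y=\varphi_0$,
$y=\varphi_1$ patch together.

Take $\Theta=\theta$. We have $\Phi_\theta(0)=0$, and for
$\psi\in\bA\ot\gm_B^j$, $j\geq 1$,
\begin{equation}\label{lin}
\Phi_\theta(\varphi+\psi)\equiv\Phi_\theta(\varphi)+\delta\psi
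\pmod{\gm_B^{j+1}} .
\end{equation}
Choose decompositions of vector spaces $\bA=V\oplus V'$ and
$A=\im(\delta)\oplus\Gamma$. We identify $\Gamma$ with $H^1(N)$. The map
$V'\to A/\Gamma$ induced by $\delta$ is bijective. By \eqref{lin} and induction
on $j$, for every $v\in V\ot\gm_B$ there is a unique $v'\in V'\ot\gm_B$ such
that $\Phi_\theta(v+v')\in\Gamma\ot\gm_B$. We put
\[\varphi_\theta(v)=v+v',\qquad\kappa_\theta(v)=\Phi_\theta(v+v').\]
These expressions are functorial in $B$, so they are formal power series in $v$.
The linear term of $\varphi_\theta(v)$ is $v$, and
\[\kappa_\theta\ \in\ H^1(N)\ot\gm^2 .\]
This is the \emph{Kuranishi map} of $\theta$. We denote by
$(\kappa_\theta)\subset Q$ the ideal generated by its $h$ components. The
solutions of $\Phi_\theta(\varphi)=0$ are exactly the $\varphi_\theta(v)$ such
that $\kappa_\theta(v)=0$.

\begin{proposition}\label{kur}
The algebra $\ko_{\bH(Y)}$ is a quotient of $Q/(\kappa_\theta)$, and the two
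algebras agree modulo $\gm^n$. In particular the tangent space of $\bH(Y)$ is
$V$, and $\ell(Y)\geq n$ if and only if $\dim_\C Q/(\kappa_\theta)\geq n$.
\end{proposition}

\begin{proof}
Let $\kd\subset Y\times\spec(B)$ be a flat deformation of $C$. The morphism
$A_i\ot B\to\ko_\kd(U_i)$ is bijective modulo $\gm_B$, hence bijective by
flatness. So in the chart $i$, $\kd$ is the graph of a unique
$\varphi_i\in A_i\ot\gm_B$ with $\varphi_i^n=0$. The two graphs agree over
$U_0\cap U_1$ if and only if $\Phi_\theta(\varphi)=0$. Thus $\bH(Y)$ is the
closed subscheme of $\spec(Q/(\kappa_\theta))$ defined by the conditions
$\varphi_i^n=0$, and these are automatic when $\gm_B^n=0$.

For the last assertion, note that a noetherian local algebra has length at least
$n$ if and only if its quotient by the $n$-th power of the maximal ideal has.
\end{proof}

If $r=1$ we can write $\kappa_\theta=\sum_{j\geq 2}o_jv^j$ with $o_j\in H^1(N)$.
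The condition $\ell(Y)\geq n$ then reads $o_2=\cdots=o_{n-1}=0$.

\begin{remark}\label{simple}
Suppose that $L=\ko_C$. If $\ell(Y)\geq n$, then $\bH(Y)$ contains
$\spec(\C[t]/(t^n))$. The corresponding family $\kd$ has local equations
$y=t\cdot(\text{unit})$, so $\kd\to Y$ is an isomorphism and $t$ generates
$\ki_C$. Conversely, a generator of $\ki_C$ makes $Y$ flat over $\C[t]/(t^n)$,
and the graph of this morphism embeds $\spec(\C[t]/(t^n))$ in $\bH(Y)$. So in
this case $\ell(Y)\geq n$ is the condition found in \cite{D2}.
\end{remark}

\subsection{From solutions to deformations}

A deformation of $\theta$ over $\C[[t]]$ is a compatible system of deformations
over the algebras $\C[t]/(t^k)$.

\begin{proposition}\label{sol}
Let $\Theta$ be a deformation of $\theta$ over $\C[[t]]$. If the equation
$\Phi_\Theta(\varphi)=0$ has $n$ distinct solutions
$\varphi^{(1)},\ldots,\varphi^{(n)}$ in $t\bA[[t]]$, then $Y$ breaks up.
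\end{proposition}

\begin{proof}
Let $R=\C[t]/(t^k)$. By \eqref{unit}, $\Theta$ patches the spectra of the two
flat $R$-algebras
\[(A_i\ot R)[y]\Big/\Big(\prod_{m=1}^n(y-\varphi_i^{(m)})\Big),\qquad i=0,1,\]
into a deformation of $Y$. For each $m$, it also patches the subschemes
$y=\varphi_i^{(m)}$ into a flat deformation of $C$. Let $k$ vary and apply lemma
\ref{nodal}.
\end{proof}

\section{Existence of maximal reducible deformations}

\subsection{Degree at least $g-1$}

\begin{proposition}\label{big}
If $\deg(N)\geq g-1$ and $\ell(Y)\geq n$, then $Y$ breaks up.
\end{proposition}

\begin{proof}
For $\lambda\in\Gamma\ot t\C[[t]]$, define a deformation $\Theta$ of $\theta$ by
\[\Theta(a)=\theta(a)\quad(a\in A),\qquad\Theta(y)=\theta(y)-u\lambda .\]
Then $\Phi_\Theta=\Phi_\theta-\lambda$, so $\varphi_\theta(v)$ is a solution of
$\Phi_\Theta=0$ whenever $\kappa_\theta(v)=\lambda$. By proposition \ref{sol} it
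is enough to find $n$ distinct elements of $V\ot t\C[[t]]$ at which
$\kappa_\theta$ takes the same value.

Suppose first that $Q/(\kappa_\theta)$ has positive Krull dimension. By
normalizing a curve in its spectrum we get $v(t)\neq 0$ with
$\kappa_\theta(v(t))=0$. We take $v(t),v(t^2),\ldots,v(t^n)$.

Otherwise, since $h\leq r$, we have $h=r$ and the components of $\kappa_\theta$
form a system of parameters of $Q$. They make $Q$ a finite free algebra over
$\C[[\lambda_1,\ldots,\lambda_r]]$. Its rank is $\dim_\C Q/(\kappa_\theta)$,
which is at least $n$ by proposition \ref{kur}. Its discriminant is not zero,
because $Q$ is a domain of characteristic zero. Restrict it to a line through
the origin on which the discriminant is not identically zero. We get a finite
flat $\C[[t]]$-algebra with reduced generic fiber. After extracting a root of
$t$ it has at least $n$ morphisms to $\C[[t]]$, and these give the required
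elements.
\end{proof}

\subsection{Gaussian conditions}

Let $E\subset V$ be a nonzero subspace. An element $F$ of $\Sym^jE$ gives a
section of $N^j$, hence a rational function on $C$, which we still denote by
$F$.

\begin{definition}
Let $j\geq 1$. We say that $E$ \emph{satisfies} $(G_j)$ if $0$ is the only
element $\sum_\alpha\omega_\alpha\ot F_\alpha$ of $W\ot\Sym^jE$ such that
\begin{equation}\label{gauss}
\sum_\alpha F_\alpha\,\omega_\alpha=0\qquad\text{and}\qquad
\sum_\alpha(\partial F_\alpha)\,\omega_\alpha=0 .
\end{equation}
\end{definition}

In other words, the Gaussian map is injective on the kernel of the
multiplication $W\ot\Sym^jE\to H^0(\omega_C\ot N^{j-1})$. The condition passes
to subspaces of $E$, and it holds when the multiplication is itself injective.

Let $s\in A_0\ot E^*$ be the tautological element: for $x\in U_0$, $s(x)\in E^*$
is the evaluation at $x$. For $a,b\in A$ and $j\geq 1$ we put
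\[\xi_j(a,b)=ay^j\frac{\partial}{\partial y}+by^{j-1}\partial,\qquad
\rho_j(a,b)=as^j-bs^{j-1}\partial s .\]
The first is a derivation of $A[[y]]$, and the second is an element of
$A\ot\Sym^jE^*$.

\begin{lemma}\label{onto}
If $E$ satisfies $(G_j)$, the linear map $A\oplus A\to H^1(N)\ot\Sym^jE^*$
induced by $\rho_j$ is surjective.
\end{lemma}

\begin{proof}
Identify $\Sym^jE$ with the dual of $\Sym^jE^*$ by
$\langle e_1\cdots e_j,l^j\rangle=l(e_1)\cdots l(e_j)$. Then
$\langle F,s^j\rangle=F$, and by differentiation
$\langle F,s^{j-1}\partial s\rangle=\frac1j\partial F$. A linear form on
$H^1(N)\ot\Sym^jE^*$ is an element $\sum\omega_\alpha\ot F_\alpha$ of
$W\ot\Sym^jE$. Its value on $\rho_j(a,b)$ is
\[\Res\Big(a\sum F_\alpha\omega_\alpha\Big)-\frac1j\Res\Big(b\sum(\partial
F_\alpha)\omega_\alpha\Big).\]
If this vanishes for all $a,b$, then \eqref{gauss} holds by \eqref{res}, so the
linear form is zero.
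\end{proof}

\begin{lemma}\label{pencil}
{\bf 1 --} If $\dim E=1$, then $E$ satisfies $(G_j)$ for all $j$.

{\bf 2 --} Suppose that $\dim E=2$, and let $M\subset N$ be the subsheaf
generated by $E$. Then $E$ satisfies $(G_1)$. It satisfies $(G_j)$ for all $j$
if $H^0(\omega_C\ot L\ot M^{-2})=0$, and in particular if $C$ is a Petri curve.
\end{lemma}

\begin{proof}
In the first case the multiplication is injective. In the second case we have an
exact sequence
\begin{equation}\label{bpf}
0\longrightarrow M^*\longrightarrow E\ot\ko_C\longrightarrow M\longrightarrow 0 .
\end{equation}
View an element $G$ of $W\ot\Sym^jE$ as a section of $\omega_C\ot L\ot\Sym^jE$,
that is, as a family of binary forms $G_x$ on $E^*$. The equations \eqref{gauss}
say that $G_x$ vanishes at $s(x)$, together with its derivative in the direction
$\partial s(x)$. For general $x$ these two vectors are independent, because the
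ratio of two independent sections is not constant. So $G_x$ has a double root at
$s(x)$. If $j=1$ this forces $G=0$. If $j\geq 2$ it means that $G$ is a section
of the subbundle $\omega_C\ot L\ot M^{-2}\ot\Sym^{j-2}E$.

By \eqref{bpf}, $H^0(\omega_C\ot M^{-2})$ is the kernel of
$E\ot H^0(\omega_C\ot M^*)\to H^0(\omega_C)$. On a Petri curve it is zero. Since
$L^*$ has a nonzero section, $H^0(\omega_C\ot L\ot M^{-2})$ is then zero as
well.
\end{proof}

\subsection{Lifting a smoothing}

\begin{theorem}\label{lift}
Let $Z=\spec(B)$ be a smoothable subscheme of length $n$ of $\bH(Y)$, with
tangent space $E\subset V$. Suppose that $E$ satisfies $(G_j)$ for every
$j\geq 1$ such that $\gm_B^j\neq 0$. Then $Y$ breaks up.
\end{theorem}

\begin{proof}
The inclusion $Z\subset\bH(Y)$ corresponds to a solution
$\varphi\in\bA\ot\gm_B$ of $\Phi_\theta(\varphi)=0$. We have
$\gm_B/\gm_B^2=E^*$ and $\varphi_0\equiv s$ modulo $\gm_B^2$. Let $\kb$ be a
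smoothing of $B$ with $n$ distinct morphisms $z_1,\ldots,z_n:\kb\to\C[[t]]$, as
in \ref{finite}.

\medskip

\emph{Step 1: the linearized equation.} We will construct, by induction on
$k\geq 1$, compatible deformations
\[\Theta_k=\exp(t^{k-1}\zeta_{k-1})\circ\cdots\circ\exp(t\zeta_1)\circ\theta\]
over $\C[t]/(t^k)$, where the $\zeta_i$ are continuous derivations of $A[[y]]$,
and compatible solutions $\varphi^{[k]}$ of $\Phi_{\Theta_k}=0$ over
$\kb/t^k\kb$. We start with $\Theta_1=\theta$ and $\varphi^{[1]}=\varphi$.

Suppose that this is done for $k$. The same formula defines a deformation
$\Theta'$ over $\C[t]/(t^{k+1})$. Let $\varphi'$ be any lifting of
$\varphi^{[k]}$ to $\kb/t^{k+1}\kb$. By flatness $t^k\kb/t^{k+1}\kb\simeq B$, so
$\Phi_{\Theta'}(\varphi')=t^kc$ with $c\in A\ot B$.

Replace $\Theta'$ by $\exp(t^k\zeta)\circ\Theta'$, and $\varphi'$ by
$\varphi'+t^k\psi$, where $\zeta$ is a derivation and $\psi\in\bA\ot B$. Write
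$\theta(y-\varphi_1)=U\cdot(y-\varphi_0)$ as in \eqref{unit}. Then $c$ is
replaced by $c+\Psi(\zeta,\psi)$, where
\[\Psi(\zeta,\psi)\ =\ u^{-1}\Big(U\cdot\big(\zeta(y-\varphi_0)+\psi_0\big)
-\theta(\psi_1)\Big)\Big|_{y=\varphi_0} .\]
So the induction goes through if the linear map $\Psi$ is onto $A\ot B$.

\medskip

\emph{Step 2: $\Psi$ is surjective.} It suffices to show, for each $j\geq 0$,
that every element of $A\ot\gm_B^j$ is in the image of $\Psi$ modulo
$\gm_B^{j+1}$. For $j=0$, we have $\Psi(a\,\partial/\partial y,0)\equiv a$
modulo $\gm_B$. Let $j\geq 1$ with $\gm_B^j\neq 0$. We have
\[\xi_j(a,b)(y-\varphi_0)\big|_{y=\varphi_0}\ =\
a\varphi_0^j-b\varphi_0^{j-1}\partial\varphi_0 .\]
Hence, for $\psi\in\bA\ot\gm_B^j$,
\[\Psi(\xi_j(a,b),\psi)\ \equiv\ \rho_j(a,b)+\delta\psi\pmod{\gm_B^{j+1}},\]
where we use the surjection $\Sym^jE^*\to\gm_B^j/\gm_B^{j+1}$. The assertion now
follows from lemma \ref{onto}.

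\medskip

\emph{Step 3: conclusion.} In the limit we get a deformation $\Theta$ of
$\theta$ over $\C[[t]]$, and a solution $\widehat\varphi$ of $\Phi_\Theta=0$
over $\kb$. Choose linear forms on $A_0$ whose restrictions to $E$ form a basis
of $E^*$. Their values on $\widehat\varphi_0$ are elements of $\kb$ which lift a
basis of $\gm_B/\gm_B^2$. By Nakayama's lemma they generate the
$\C[[t]]$-algebra $\kb$. Hence the $n$ solutions
$z_m(\widehat\varphi)\in t\bA[[t]]$ are distinct, and proposition \ref{sol}
applies.
\end{proof}

\subsection{The length criterion}

\begin{proof}[Proof of theorem \ref{B}]
The condition is necessary by theorem \ref{A}. In case (ii) it is sufficient by
proposition \ref{big}.

In the other cases, suppose that $\ell(Y)\geq n$ and choose a subscheme
$Z=\spec(B)\subset\bH(Y)$ of length $n$. Its tangent space $E$ has dimension 1
or 2, so $Z$ is smoothable. If $\dim E=2$, then either $C$ is a Petri curve, or
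$n=3$ and $\gm_B^2=0$. In all cases lemma \ref{pencil} gives the hypothesis of
theorem \ref{lift}.
\end{proof}

\begin{corollary}\label{petri}
Let $C$ be a Petri curve. If $\deg(L^*)<\frac{2g}{3}+2$, or if $g\leq 11$, then
$Y$ breaks up if and only if $\ell(Y)\geq n$.
\end{corollary}

\begin{proof}
Let $d=\deg(N)$. If theorem \ref{B} does not apply, then $r\geq 3$ and
$d\leq g-2$. The Petri condition gives $g\geq rh\geq 3(g+2-d)$. Hence
$d\geq\frac{2g}{3}+2$ and $g\geq 12$.
\end{proof}

\section{Realization of finite schemes}

In this section $s$ and $\rho_j$ refer to $E=V$.

\subsection{Variation of the Kuranishi map}

For $j\geq 2$ the derivation $\xi_j(a,b)$ raises the order in $y$, so its
exponential is defined. If $\theta$ is a patching, so is
$\exp(\xi_j(a,b))\circ\theta$.

\begin{lemma}\label{var}
Let $j\geq 2$ and $\theta'=\exp(\xi_j(a,b))\circ\theta$. Then
\[\kappa_{\theta'}\ \equiv\ \kappa_\theta+[\rho_j(a,b)]\pmod{\gm^{j+1}},\]
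where the brackets denote the class in $H^1(N)\ot\Sym^jV^*$.
\end{lemma}

\begin{proof}
We work over $B=Q/\gm^{j+1}$, with $\varphi=\varphi_\theta$. Modulo $\gm^2$ we
have $\varphi_0\equiv s$ and $\varphi_1\equiv us$. Let $J$ be the ideal
$(y,\gm_B)$ of $(A\ot B)[[y]]$, and put $\xi=\xi_j(a,b)$,
$f=\theta(y-\varphi_1)$. Then $f\equiv u(y-s)$ modulo $J^2$, and
$\xi(J^l)\subset J^{l+j-1}$ for all $l$. Since $2j-1\geq j+1$,
\[\exp(\xi)(f)\ \equiv\ f+\xi\big(u(y-s)\big)\pmod{J^{j+1}} .\]
Putting $y=\varphi_0$ we get
$\Phi_{\theta'}(\varphi)=\kappa_\theta+\rho_j(a,b)$. By \eqref{lin}, the
component of $\rho_j(a,b)$ in $\im(\delta)$ is removed by adding to $\varphi$ an
element of $V'\ot\gm_B^j$. By uniqueness the result is $\varphi_{\theta'}$, and
the formula follows.
\end{proof}

\begin{proposition}\label{real}
Suppose that $V$ satisfies $(G_j)$ for $2\leq j\leq n$. Let $I\subset\gm^2$ be
an ideal of $Q$ of colength at most $n$, generated by at most $h$ elements. Then
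there is a primitive multiple curve $Y$ of multiplicity $n$, associated to $L$,
such that $\bH(Y)\simeq\spec(Q/I)$.
\end{proposition}

\begin{proof}
Choose $f\in H^1(N)\ot\gm^2$ whose components generate $I$. Start with any
patching, and apply lemmas \ref{var} and \ref{onto} for $j=2,\ldots,n$ in turn.
We obtain a patching $\theta$ with $\kappa_\theta\equiv f$ modulo $\gm^{n+1}$.
Since $\gm^n\subset I$ we have $\gm^{n+1}\subset\gm I$, and Nakayama's lemma
gives $(\kappa_\theta)=I$. We conclude with proposition \ref{kur}.
\end{proof}

\begin{corollary}\label{power}
Let $C$ be arbitrary, and let $L$ have degree $1-g$. All the primitive multiple
curves of multiplicity $n$ associated to $L$ break up if and only if
$n\leq 2^r$.
\end{corollary}

\begin{proof}
Here $h=r$, and we may assume $r\geq 1$. An ideal of $Q$ generated by $r$
elements of $\gm^2$ has colength at least $2^r$. By theorem \ref{B} and
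proposition \ref{kur}, it remains to find $\theta$ for which this bound is
attained.

The trivial patching has zero Kuranishi map. Let $\theta$ be its composition
with $\exp(\xi_2(a,0))$. By lemma \ref{var}, the quadratic term of
$\langle\omega,\kappa_\theta(v)\rangle$ is $\Res(av^2\omega)$, for
$\omega\in W$. By \eqref{res}, every linear form on $H^0(\omega_C\ot N)$ can be
written $\eta\mapsto\Res(a\eta)$. Choose $a$ so that this form is
$\eta\mapsto\sum_i\eta(x_i)$, where $x_1,\ldots,x_r$ are general points of $C$
at which we trivialize the bundles. Evaluation at these points identifies both
$V$ and $W$ with $\C^r$. The components of $\kappa_\theta$ then have initial
forms $v_1^2,\ldots,v_r^2$, so the colength is $2^r$.
\end{proof}

\subsection{Line bundles satisfying the Gaussian conditions}

\begin{proposition}\label{BN}
Let $n,r,h\geq 2$. For $g$ large enough, let $C$ be a general curve of genus
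$g$, and let $N$ be general among the line bundles with $h^0(N)=r$, $h^1(N)=h$.
Then the multiplication
\[W\ot\Sym^jV\longrightarrow H^0(\omega_C\ot N^{j-1})\]
is injective for $1\leq j\leq n$.
\end{proposition}

\begin{proof}
We first construct one such pair $(C,N)$ in every large genus. Let
$\Pi=\P^{r-1}\times\P^{h-1}$, of dimension $m$. Let $C_0\subset\Pi$ be a smooth
complete intersection of $m-1$ divisors of bidegree $(n+1,n+1)$. For
$0\leq a,b\leq n$ and $1\leq i\leq m-1$, the bundle
$\ko_\Pi(a-i(n+1),b-i(n+1))$ has no cohomology in degrees less than $m$. The
Koszul complex then shows that
\begin{equation}\label{koszul}
H^0(\ko_\Pi(a,b))\ \simeq\ H^0(\ko_{C_0}(a,b))\qquad(0\leq a,b\leq n).
\end{equation}
Let $p:C\to C_0$ be a smooth double cover, with
$p_*\ko_C=\ko_{C_0}\oplus\Lambda^*$. As $\deg(\Lambda)$ grows, the genus $g$ of
$C$ takes all large values. Let $M_1=p^*\ko(1,0)$ and $M_2=p^*\ko(0,1)$. For
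large $g$ all the sections of $M_1$ and $M_2$ come from $C_0$, so $h^0(M_1)=r$
and $h^0(M_2)=h$. Moreover
\[\omega_C\ot M_1^*\ot M_2^*\ =\ p^*\big(\omega_{C_0}\ot\Lambda(-1,-1)\big)\]
is globally generated, so it has a section whose divisor $D$ is reduced.

The sections of $\omega_C\ot M_1^*$ vanishing on $D$ form the space $H^0(M_2)$.
Choose a subset $D_1\subset D$ which imposes the same conditions as $D$ on
$H^0(\omega_C\ot M_1^*)$, and imposes them independently. Let $N=M_1(D_1)$. Then
$h^1(N)=h$, and the Riemann--Roch theorem gives $h^0(N)=h^0(M_1)=r$. Up to
multiplication by the equations of $D_1$ and $D-D_1$, we have $V=H^0(M_1)$ and
$W=H^0(M_2)$. The required injectivity is therefore \eqref{koszul} for
$(a,b)=(j,1)$.

Now let $C$ vary in a versal family. In the relative Picard scheme, the locus
$h^0=r$ is determinantal, so all its components have codimension at most $rh$.
The case $j=1$ says that the Petri map of $N$ is injective. So the fiber of this
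locus over $C$ has codimension exactly $rh$ at $N$ (\cite{ACGH}, IV.4). Hence
every neighborhood of $(C,N)$ in the locus dominates the moduli space of curves.
On the locus, $V$ and $W$ form vector bundles and the injectivity is an open
condition. Thus the general curve carries a line bundle with the required
property. Finally, on a general curve of genus $g>rh$ the line bundles with
$h^0=r$ and $h^1=h$ form an irreducible variety (\cite{FL}, \cite{Gi}), so the
general one has the property.
\end{proof}

\subsection{The smoothability criterion}

\begin{proof}[Proof of theorem \ref{Cth}]
By proposition \ref{BN}, every nonzero subspace of $V$ satisfies $(G_j)$ for
$1\leq j\leq n$. An Artin algebra $B$ of length $n$ has $\gm_B^n=0$. So (1)
follows from theorems \ref{A} and \ref{lift}, and (2) from proposition
\ref{real}.
\end{proof}

\begin{corollary}\label{univ}
Let $Z$ be a finite local scheme of length $n\geq 2$. A general curve of large
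enough genus is the support of a primitive multiple curve $Y$ of multiplicity
$n$, with $\bH(Y)\simeq Z$, which breaks up if and only if $Z$ is smoothable.
\end{corollary}

\begin{proof}
Let $r$ be the embedding dimension of $Z$. If $r\geq 2$, apply theorem
\ref{Cth}, with $h$ the number of equations of $Z$. If $r=1$, then $Z$ is
smoothable and we take $Y=C\times Z$.
\end{proof}

\begin{example}
{\bf 1 --} Take for $Z$ a non smoothable local subscheme of $\C^3$. We get, on a
general curve, a multiple curve $Y$ with $h^0(L^*)=3$ and $\ell(Y)=n$ which does
not break up. So case (iii) of theorem \ref{B} does not extend to $h^0(L^*)=3$.

{\bf 2 --} In the setting of theorem \ref{Cth}, the length criterion holds for
$n\leq 7$. It fails for $n=8$, $r=4$, $h=7$, by the example of seven general
quadrics recalled in \ref{finite}.
\end{example}

\section{Special curves}\label{special}

\subsection{Failure of the converse}

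The Gaussian hypothesis cannot be removed from theorem \ref{lift}.

\begin{proposition}
Let $C$ be hyperelliptic of genus $g\geq 42$, let $N$ be the fourth power of the
hyperelliptic line bundle, and let $n=6$. For every $Y$ of multiplicity 6
associated to $L=N^*$, the scheme $\bH(Y)$ contains a smoothable subscheme of
length 6. But some of these curves do not break up.
\end{proposition}

\begin{proof}
We have $\deg(N)=8$ and $r=5$. So $\bH(Y)$ contains $\spec(Q/\gm^2)$, which has
length 6 and is smoothable.

For the second assertion we count moduli. Call an isomorphism between curves
associated to $L$ \emph{strict} if it induces the identity on $C$ and on $L$.
The strict isomorphism classes form the set $H^1(C,\kg)$, where $\kg$ is the
sheaf of strict automorphisms of the trivial curve (cf.\ \cite{D1}). This sheaf
has a central filtration with quotients
\[T_C\ot L^j\quad(1\leq j\leq 5),\qquad L^j\quad(1\leq j\leq 4),\]
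none of which has a nonzero section. Hence the curves $Y$ have no nontrivial
strict automorphism, and $H^1(C,\kg)$ is an iterated torsor under the $H^1$ of
these quotients. By composing exponentials of cocycles representing these
groups, we obtain an algebraic family over $\C^e$ containing each strict class
exactly once, where
\[e\ =\ \sum_{j=1}^5(3g-3+8j)+\sum_{j=1}^4(g-1+8j)\ =\ 19(g-1)+200 .\]
Consider the morphism from $\C^e$ to the algebraic stack of all proper curves
\cite{St}. Each of its fibers injects in the automorphism group of the pair
$(C,L)$, which has dimension 1. So its image has dimension at least $e-1$.

By \cite{D2}, 3.2.4, a curve $Y$ which breaks up lies in the boundary of the
locus of nodal curves with six smooth components of genus $g$ meeting pairwise
in 8 points. This locus has dimension $18(g-1)+240$, and its boundary has
smaller dimension. For $g\geq 42$ we have $e-1\geq 18(g-1)+240$, so the image of
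$\C^e$ is not contained in the boundary.
\end{proof}

\end{document}
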